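\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, a4wide, enumerate}
\title{Geometric intersection and birational dynamics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\pd}{{\mathbb{P}^2}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{{\bf M}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\geom}{\mathbin{\dot\wedge}}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\dist}{dist}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theo}{Theorem}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\square$\medskip}

\begin{document}

\begin{abstract}
Let $f$ be a birational map of a rational surface, with dynamical degree
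$\lambda>1$. R.~Dujardin proved that the geometric intersection of its Green
currents, if non zero, is a hyperbolic Bernoulli measure with product structure
and entropy $\log\lambda$. We give a short proof of this theorem. It uses only
that the currents are invariant, extremal and give no mass to curves, and
requires no structure theory of laminar currents.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a birational self map of a rational surface $X$, whose dynamical
degree $\lambda$ is greater than $1$. J.~Diller and C.~Favre \cite{df} showed
that $f$ can be made algebraically stable by a change of model, and that it then
has two Green currents $T^+$ and $T^-$, which $f^*$ multiplies by $\lambda$ and
$\lambda^{-1}$. Their intersection is expected to be a measure of maximal
entropy, as it is for H\'enon maps \cite{bls} and for automorphisms of projective
surfaces \cite{ca}. Because of the indeterminacy points, the wedge product
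$T^+\wedge T^-$ is only known to exist under additional assumptions, such as that
of E.~Bedford and J.~Diller \cite{bd}.

R.~Dujardin \cite{du4} replaced it with the {\em geometric intersection}
$T^+\geom T^-$, obtained by intersecting holomorphic disks contained in the two
currents, and described the dynamics of this measure. His proof builds on the
theory of strongly approximable laminar currents \cite{du1,du2,du3}. Its main
input is the structure theorem of \cite{du3}: the disks are mutually compatible,
and carry a transverse measure which is holonomy invariant and ergodic. The
extension to non invertible maps in \cite{ddg} also rests on an analytic
continuation theorem for approximable currents. There are other approaches, to the
entropy through Yomdin's theorem \cite{dtv} and to the Bernoulli property
through symbolic coding \cite{lz}. They require logarithmic integrability
conditions near the singularities of $f$, which are not assumed in \cite{du4}.

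Our purpose is to prove the main theorem of \cite{du4} directly.

\begin{theo}[Dujardin]\label{theo_main}
Let $X$ be a rational surface and $f:X\dashrightarrow X$ an algebraically stable
birational map with $\lambda>1$. Suppose that $\mu=T^+\geom T^-$ is not zero. Then
$\mu$ is finite and, once normalized, has the following properties.
\begin{enumerate}[\em i.]
\item It is invariant and mixing.
\item At $\mu$-almost every $x$ one can find unit vectors $e^u(x)$, $e^s(x)$ and
a set $\nn'\subset\nn$ of density $1$ with
$$\liminf_{\nn'\ni n\to\infty}\frac1n\log\abs{df^n(e^u(x))}\geq\frac{\log\lambda}{2},
\qquad
\limsup_{n\to\infty}\frac1n\log\abs{df^n(e^s(x))}\leq-\frac{\log\lambda}{2}.$$
Neither constant can be improved.
\item $h_\mu(f)=h_{top}(f)=\log\lambda$.
\item It is a countable sum of product measures, carried by disjoint products of
local stable and unstable manifolds. The system $(f,\mu)$ is Bernoulli.
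\end{enumerate}
\end{theo}

(The stable estimate holds along all integers, as in \cite{ddg}.) We use nothing
from \cite{du1,du2,du3,du4}, not even the laminarity of $T^\pm$. The three parts
of the structure theorem are replaced by the following observations.
\begin{itemize}
\item[-] The measure $T^+\geom T^+$ is finite and $f^*$ multiplies it by
$\lambda^2$. So it vanishes, which means that the disks are compatible.
\item[-] On a product of two families of disks, take the largest transverse
measures allowed by $T^+$ and $T^-$. Poincar\'e recurrence forces their product
to equal $\mu$ there.
\item[-] Mixing follows from the extremality of $T^+$ without moving along
leaves, so ergodicity of the holonomy is never needed.
\end{itemize}
The lower bound for the entropy then comes from counting intersection points.
It needs neither a generating unstable partition nor the Rokhlin formula.

Several ingredients are borrowed, and are proved again here in the form we need.
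The area estimate of Lemma \ref{lem_boxes} is Dujardin's version of an argument of
Lyubich \cite{ly} and Briend--Duval \cite{brd}. Bounding geometric intersections by
regularizing on $\pd$ is also his idea. The scaling argument above imitates
the usual proof that $T^+\wedge T^+=0$ for H\'enon maps, and recurrence is used to
obtain holonomy invariance in \cite[\S 4]{bls}, there together with Pesin theory and
continuous potentials. The study of $(\varphi\circ f^n)T^+$ goes back to
Bedford--Smillie \cite{bs} and Sibony \cite{si}, and its transfer along stable disks
is a Hopf argument. The choice of radii in Lemma \ref{lem_cut} is that of
Ledrappier--Strelcyn \cite{ls}. The passage from product structure to the
Bernoulli property is in the spirit of \cite{bo,le,ow}.

In \S\ref{sec_geom} we define the geometric intersection and prove compatibility.
The product structure is obtained in \S\ref{sec_product}, and the remaining
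assertions in \S\ref{sec_dyn}. We do not discuss conditions ensuring $\mu\neq0$,
for which see \cite[Theorem 2]{du4}.

\section{Geometric intersection}\label{sec_geom}

Fix a K\"ahler form $\omega$ on $X$. Currents are positive and of bidegree
$(1,1)$, and $\m$ denotes the mass. For $n\in\zz$, let $I(f^n)$ be the finite
indeterminacy set of $f^n$, and $E_n$ the proper algebraic subset where $f^n$ is
not a local biholomorphism. Then $f^n$ is a biholomorphism from $X\setminus E_n$ to
$X\setminus E_{-n}$, and $f$ is a bijection of $X_0=X\setminus\bigcup_nE_n$.

Algebraic stability means that $I(f^n)\cap I(f^{-m})=\emptyset$ for $n,m\geq0$.
It is used only through the following standard properties of the closed currents
$T^\pm$ (see \cite{df}; they are also the starting point of \cite[\S2]{du4}).
\begin{enumerate}[(T1)]
\item $(f^n)^*T^\pm=\lambda^{\pm n}T^\pm$ on $X\setminus E_n$, for every $n\in\zz$.
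\item $T^\pm$ is {\em diffuse}: it gives no mass to analytic curves, even local ones.
\item $T^\pm$ is extremal: every closed current $0\leq R\leq T^\pm$ is a multiple of $T^\pm$.
\end{enumerate}
By (T1), (T2) and a change of variables,
\begin{equation}\label{eq_mass}
\int_{X\setminus I(f^{\pm n})}(f^{\pm n})^*\omega\wedge T^\pm=\lambda^{-n}\,\m(T^\pm).
\end{equation}

A {\em chart} is an open set $U\subset X$ identified with $\dd^2$ by holomorphic
coordinates defined near $\overline U$.

\begin{defi}
Let $T$ be a diffuse closed current on $X$. A {\em piece} of $T$ in a chart $U$ is a current
\begin{equation}\label{eq_piece}
S=\int_A[D_a]\,d\nu(a)\leq T,
\end{equation}
where $(D_a)_{a\in A}$ is a family of disjoint holomorphic graphs over one factor
of $\dd^2$, compact for locally uniform convergence, and $\nu$ is a finite measure with
support $A$. The $D_a$ are called {\em plaques} of $T$.
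\end{defi}

We extend $S$ by zero outside $U$. The measure $\nu$ has no atoms because $T$ is diffuse.

Pieces can be {\em localized}. Let $x\in D_{a_0}$, take any coordinates centered
at $x$ in which $D_{a_0}$ is an axis, and let $W$ be a small round bidisk in these
coordinates. For $a$ in the closure of a small open neighborhood of $a_0$, the sets
$D_a\cap W$ are graphs of small slope over this axis. They form a piece in $W$ which
coincides with $S$ near $x$. In particular, biholomorphisms locally send pieces
to pieces.

For two pieces $S$ and $S'$ we put
$$S\geom S'=\iint[D_a\cap D'_b]\,d\nu(a)\,d\nu'(b),$$
where $[D_a\cap D'_b]$ has a unit mass at each isolated intersection point.

\begin{prop}\label{prop_finite}
Let $T$ and $T'$ be diffuse closed currents on $X$. There is a smallest measure
$T\geom T'$ dominating $S\geom S'$ for all pieces $S$ of $T$ and $S'$ of $T'$.
It is finite and gives no mass to algebraic curves.
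\end{prop}

Uniformly laminar currents are those which are locally of the form
(\ref{eq_piece}). The geometric intersection of \cite[\S4.1]{du4} is a supremum of
measures $S\geom S'$ and dominates all of them, so it is the measure defined here.

\begin{lem}\label{lem_elem}
The measure $S\geom S'$ gives no mass to algebraic curves, and is carried by transverse
intersection points. It is non zero as soon as some $D_a$ and some $D'_b$ have an
isolated intersection point.
\end{lem}

\begin{pf}
Almost every $D_a$ meets a given curve in a countable set, and the plaques $D'_b$
through this set have zero $\nu'$-measure. This gives the first assertion. The
last one holds because isolated intersections persist under perturbation, and $\nu$,
$\nu'$ have full support.

The second is \cite[Lemma 6.4]{bls}. Near an isolated tangency, write
$D_{a_0}=\set{w=0}$ and $D'_b=\set{w=z^k}$. Any other nearby plaque is
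$D_a=\set{w=g(z)^k}$ with $g$ small and nowhere zero. The equations $z=\zeta g(z)$,
$\zeta^k=1$, give $k$ distinct intersection points with $D'_b$, which are therefore
transverse. So the isolated tangencies form a discrete subset of $D'_b$, and
involve only countably many $a$.
\end{pf}

\noindent{\bf Proof of Proposition \ref{prop_finite}:}
By the lemma we may remove a curve from $X$, and identify what remains with a
Zariski open set $X'\subset\pd$. We view $T$ and $T'$ as closed currents on $\pd$
(take their images under this birational map), and restrict all plaques to $X'$.
Let $(\rho_k)$ be smooth probability measures on $\mathrm{Aut}(\pd)$ whose supports
shrink to the identity. For a current $R$ of finite mass, $R_k=\int g_*R\,d\rho_k(g)$ is a
smooth form. The measures $T_k\wedge T'$ have mass $\deg T\cdot\deg T'$, so after
extraction they converge to a finite measure $\kappa$.

Let $S$, $S'$ be any pieces of $T$, $T'$, and let $\chi\geq0$ be continuous with
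compact support in $X'$. The area formula gives
$$\int\chi\;T_k\wedge T'\geq\int\chi\;S_k\wedge S'
=\iiint\Big(\sum_{x\in g(D_a)\cap D'_b}\chi(x)\Big)\,d\rho_k(g)\,d\nu(a)\,d\nu'(b).$$
Isolated intersections of $D_a$ and $D'_b$ persist for $g$ close to the identity,
so Fatou's lemma yields $\int\chi\,d\kappa\geq\int\chi\;S\geom S'$. Thus one finite
measure $\kappa$ dominates every $S\geom S'$. The essential supremum of their
densities with respect to $\kappa$ defines $T\geom T'$. Like any essential supremum, it is
attained on a countable subfamily, so it gives no mass to curves.
\hfill$\square$\medskip

\begin{cor}\label{cor_compatible}
The measure $\mu=T^+\geom T^-$ is carried by $X_0$ and invariant.

Let $D$ and $D'$ be two plaques of $T^+$, or two plaques of $T^-$, and let $n\in\zz$. If
$x\in D\setminus E_n$ and $f^n(x)\in D'$, then $f^n$ maps the germ of $D$ at $x$
onto that of $D'$. If moreover $f^n$ maps $D$ holomorphically into the chart of
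$D'$, then $f^n(D)\subset D'$.
\end{cor}

\begin{pf}
By localization, $\geom$ is a local operation and commutes with biholomorphisms. It
is homogeneous in each factor and ignores the sets $E_n$. Hence (T1) gives
$$f_*\mu=\mu\quad\text{and}\quad f_*(T^\pm\geom T^\pm)=\lambda^{\mp2}\,T^\pm\geom T^\pm.$$
These measures are finite and $f_*$ preserves their mass, so $T^\pm\geom T^\pm=0$.
The image under $f^n$ of the germ of $D$ at $x$ is the germ of a plaque of the same
current. By Lemma \ref{lem_elem} it cannot have an isolated intersection with
$D'$, so it is contained in $D'$. The last assertion follows by analytic continuation,
$D'$ being closed in its chart.
\end{pf}

From now on we assume $\mu\neq0$, and rescale $T^+$ so that $\mu$ is a probability measure.

\section{Product structure}\label{sec_product}

\begin{defi}
A {\em box} consists of two pieces $S^\pm=\int_{A^\pm}[D^\pm_t]\,d\nu^\pm(t)$ of $T^\pm$, in
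the same chart $U$, with the following properties.
\begin{enumerate}[\em (B1)]
\item Each $D^+_a$ meets each $D^-_b$ at exactly one point, transversally.
\item There is a constant $K$ such that, for every $n\geq1$ and every plaque $D^\pm$ of $S^\pm$,
the map $f^{\pm n}$ is holomorphic near $D^\pm$, and both the diameter of
$f^{\pm n}(D^\pm)$ and the norm of the differential of $f^{\pm n}|_{D^\pm}$ are at
most $Kn\lambda^{-n/2}$.
\end{enumerate}
\end{defi}

By (B2), the $D^+_a$ are local stable manifolds and the $D^-_b$ are local unstable
manifolds. Their intersection points form a compact set
$P\simeq A^+\times A^-$ in $U$, by which we also denote the box. We set
$$\mu_P=S^+\geom S^-=\nu^+\otimes\nu^-,\quad\text{and write}\quad
\mu_P=g_P\,\mu\ \text{ with }0\leq g_P\leq\mathbf 1_P.$$
This section is devoted to the first half of item iv.

\begin{prop}\label{prop_product}
There are countably many pairwise disjoint boxes $P_j$ such that $\mu=\sum_j\mu_{P_j}$.
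\end{prop}

We first show that there are enough boxes. We use the mean value inequality for
holomorphic disks (see e.g.\ \cite[Lemma 4.3.1]{ms}): there are $\e_0,C>0$ such that
every holomorphic map $u:\dd\to X$ of area less than $\e_0$, counted with multiplicity, satisfies
$\abs{u'(z)}^2\leq C(1-\abs z)^{-2}\area(u)$.

\begin{lem}\label{lem_boxes}
There is a sequence of boxes $Q_j$ with $\sup_jg_{Q_j}=1$ almost everywhere.
\end{lem}

\begin{pf}
Let $S^+$ be a piece of $T^+$. Almost every plaque avoids the countable set
$\bigcup_n I(f^n)$, and (\ref{eq_mass}) gives
$$\int\sum_{n\geq1}\frac{\lambda^n}{n^2}\area\big(f^n|_{D^+_a}\big)\,d\nu^+(a)
\leq\m(T^+)\sum_{n\geq1}\frac1{n^2}<\infty.$$
So $\area(f^n|_{D_a^+})=O(n^2\lambda^{-n})$ for almost every $a$. By the mean value
inequality, the estimates in (B2) hold on any relatively compact subdisk of $D_a^+$, with a constant
depending on $a$ and on the subdisk. The same is true for a piece $S^-$ of $T^-$ and $f^{-1}$.

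Localize $S^+$ and $S^-$ at a transverse intersection point, taking the two plaques
through it as axes. Then (B1) holds, and almost every plaque satisfies (B2) with a
finite constant. Exhaust the parameter spaces, up to null sets, by compact sets on
which this constant is bounded. This shows that near our point, $S^+\geom S^-$ is an
increasing limit of measures $\mu_Q$. By Lemma \ref{lem_elem}, $\mu$ is therefore the
supremum of all the $\mu_Q$, hence of countably many of them.
\end{pf}

Given a box, consider all the measures $\nu$ on $A^+$ with $\int[D^+_a]\,d\nu(a)\leq T^+$.
Their masses are bounded. They are stable under increasing limits and, the plaques
being disjoint, under taking the supremum of two measures. So there is a largest one.
The same holds for $A^-$. We call the box {\em maximal} if $\nu^+$ and $\nu^-$ are
these largest measures. Any box can be made maximal without changing its plaques.

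\begin{lem}\label{lem_maximal}
If $P$ is a maximal box, then $\mu|_P=\mu_P$.
\end{lem}

\begin{pf}
Let $Q$ be any box, with pieces $S_Q^\pm$ and chart $U_Q$, and let
$0<2\delta<\dist(Q,X\setminus U_Q)$. Choose $N$ such that $f^{\pm n}(D^\pm)$ has diameter less than
$\delta$ for $n\geq N$ and all plaques $D^\pm$ of $P$. We claim that
\begin{equation}\label{eq_key}
g_P\geq(g_Q\circ f^n)\,(g_Q\circ f^m)\quad\text{a.e. on }P,
\qquad\text{for } n\geq N,\ m\leq-N.
\end{equation}
This implies the lemma. Indeed, by Poincar\'e recurrence, $g_Q(x)$ is almost surely a cluster
value of $g_Q(f^k(x))$, both as $k\to+\infty$ and as $k\to-\infty$. Hence
$g_P\geq g_Q^2$ a.e.\ on $P$, and $g_P=1$ a.e.\ on $P$ by Lemma \ref{lem_boxes}.

It suffices to prove (\ref{eq_key}) near a point $x\in P\cap X_0$ such that $f^n(x)$ and
$f^m(x)$ lie in $Q$. For $k\in\set{n,m}$, the current $\lambda^{\mp k}(f^k)^*S_Q^\pm$ is,
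near $x$, a piece of $T^\pm$. By Corollary \ref{cor_compatible}, its plaque through $x$ is
that of $P$. Localize these four pieces, and the two pieces of $P$, in one small
bidisk $W$ centered at $x$. By the same corollary, two of the resulting graphs with the same
sign are equal or disjoint. In $\lambda^{\mp k}(f^k)^*S_Q^\pm$, keep only those
graphs that are also graphs of $P$. Their transverse measure becomes a measure
$\alpha_k^\pm$ on $A^\pm$. By construction, on $P$ near $x$,
\begin{equation}\label{eq_local}
\alpha_k^+\otimes\alpha_k^-=(f^k)^*\mu_Q=(g_Q\circ f^k)\,\mu
\quad\text{and}\quad\alpha_k^+\otimes\alpha_l^-\leq\mu,\qquad k,l\in\set{n,m}.
\end{equation}

Next we show that
\begin{equation}\label{eq_max}
\alpha_n^+\leq\nu^+\quad\text{and}\quad\alpha_m^-\leq\nu^-.
\end{equation}
We may assume that $f^n(W)$ and $f^m(W)$ lie within distance $\delta$ of $Q$. If $D_a^+\cap W$ is
one of the graphs kept for $k=n$, then $f^n(D_a^+)\subset U_Q$ by the choice of $N$. So the {\em whole}
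plaque $D_a^+$ is mapped into the corresponding plaque of $S_Q^+$, and distinct values of $a$
correspond to distinct plaques. Consequently
$$\int[D_a^+]\,d\alpha_n^+(a)\leq\lambda^{-n}(f^n)^*S_Q^+\leq T^+$$
on all of $U\setminus E_n$. Since $\alpha_n^+$ has no atoms, the left hand side gives no mass to $E_n$,
so it is at most $T^+$ on $U$. Maximality gives $\alpha_n^+\leq\nu^+$. The other
inequality is symmetric.

Let $d_{kl}$ be the density of $\alpha_k^+\otimes\alpha_l^-$ with respect to $\mu$, near $x$.
The density of $\alpha_k^+\otimes\alpha_l^-$ with respect to
$(\alpha_n^++\alpha_m^+)\otimes(\alpha_n^-+\alpha_m^-)$ has the form
$u_k(a)v_l(b)$, so that
$$d_{nm}\,d_{mn}=d_{nn}\,d_{mm}.$$
Now $d_{nm}\leq g_P$ by (\ref{eq_max}), while $d_{mn}\leq1$ and $d_{kk}=g_Q\circ f^k$ by
(\ref{eq_local}). This is (\ref{eq_key}).
\end{pf}

\noindent{\bf Proof of Proposition \ref{prop_product}:}
Make the boxes $Q_j$ of Lemma \ref{lem_boxes} maximal. They cover a set of full
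measure, and $\mu$ is a product measure on each of them. It remains to make them disjoint.

Near a point of $Q_i\cap Q_j$, plaques of the same sign are equal or disjoint, so
$Q_i\cap Q_j$ is locally a Borel rectangle in $Q_j\simeq A^+\times A^-$. Being compact,
it is a finite union of such rectangles. Hence $Q_j\setminus\bigcup_{i<j}Q_i$ is a finite
disjoint union of Borel rectangles. Up to a null set, each of them is a countable disjoint union of compact
rectangles of positive measure. Replacing their sides by the supports of the restricted measures, we obtain the desired boxes.
\hfill$\square$\medskip

\section{Dynamics of the invariant measure}\label{sec_dyn}

We fix boxes $P_j$ as in Proposition \ref{prop_product}, with data $U_j$, $S_j^\pm$,
$A_j^\pm$, $\nu_j^\pm$ and $K_j$, and complete the proof of Theorem \ref{theo_main}.
Orbits are taken in $X_0$.

\subsection{Mixing}
Let $\varphi$ be smooth, $0\leq\varphi\leq1$, and put $\varphi_n=\varphi\circ f^n$ and
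$\sigma=T^+\wedge\omega$. Since $d\varphi\wedge d^c\varphi\leq C\omega$, the Schwarz inequality and
(\ref{eq_mass}) give, for every smooth $1$-form $\theta$,
$$\abs{\int\varphi_n\,d\theta\wedge T^+}=\abs{\int d\varphi_n\wedge\theta\wedge T^+}
\leq C'\left(\int(f^n)^*\omega\wedge T^+\right)^{1/2}=O(\lambda^{-n/2}).$$
The integrals are over $X\setminus I(f^n)$. To justify the integration by parts, cut off on
balls of radius $r$ around $I(f^n)$. The cut-off function has gradient $O(1/r)$ and these balls have
$\sigma$-measure $O(r^2)$ by Lelong's inequality, so the error tends to $0$ with $r$.

Consider a subsequence along which $\varphi_n$ has a weak$^*$ limit $u$ in $L^\infty(\sigma)$.
The estimate shows that $uT^+$ is closed. As $0\leq u\leq1$, (T3) implies that $u$ is a constant $c$.

Let $\psi$ be a bounded Borel function vanishing outside $P_j$. In the measure $\psi\mu$, spread the mass of
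each point $(a,b)$ over the plaque $D_a^+$, proportionally to area. The resulting
measure $\tau$ has total integral $\int\psi\,d\mu$, and is absolutely continuous with respect to
$S_j^+\wedge\omega\leq\sigma$. By (B2), the oscillation of $\varphi_n$ on $D^+_a$ tends to $0$ uniformly in $a$.
So along our subsequence
$$\lim\int\varphi_n\psi\,d\mu=\lim\int\varphi_n\,d\tau=c\int\psi\,d\mu.$$
Summing over $j$, we get the same for every bounded $\psi$. The case $\psi=1$ shows that
$c=\int\varphi\,d\mu$, whatever the subsequence. Since smooth functions are dense in $L^2(\mu)$, the measure
$\mu$ is mixing. This proves item i.

\subsection{Lyapunov exponents}
For $x\in P_j$, let $e^s(x)$ and $e^u(x)$ be unit vectors tangent to the plaques of $S_j^+$ and
$S_j^-$ through $x$, and let $K(x)=K_j$. The corresponding line fields are invariant by
Corollary \ref{cor_compatible}. So (B2) gives, for almost every $x$ and all $n\geq1$,
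$$\abs{df^n(e^s(x))}\leq K(x)\,n\lambda^{-n/2},\qquad
\abs{df^n(e^u(x))}=\abs{df^{-n}(e^u(f^n(x)))}^{-1}\geq\frac{\lambda^{n/2}}{n\,K(f^n(x))}.$$
Put $\nn'=\set{n:K(f^n(x))\leq n}$. By the ergodic theorem, its lower density is at least
$\mu(K\leq M)$ for every $M$, so it has density $1$. The inequalities of item ii follow.

For sharpness we take the example used in \cite{du4}. The matrix
$L=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues
$\rho^{\pm1}$, $\rho>1$, acts on the torus $(\cc/\zz[i])^2$. It induces an automorphism $f$ of
the minimal resolution of the quotient by multiplication by $i$, and this surface is rational
\cite[Example 3.2]{cf}. Here $\lambda=\rho^2$. The currents $T^\pm$ lift to the constant forms
$i\,d\ell_\pm\wedge d\overline{\ell_\pm}$, where the $\ell_\pm$ are linear and
$\ell_\pm\circ L=\rho^{\pm1}\ell_\pm$, so $\mu$ is the image of Haar measure.
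A typical orbit visits, with positive frequency, a fixed compact set disjoint from the exceptional
curves. At those times $C^{-1}\rho^{-n}\leq\abs{df^n(e)}\leq C\rho^n$ for every unit vector $e$
at the initial point. Any set of density $1$ contains infinitely many such times, and
$\log\rho=\frac12\log\lambda$, so both constants are optimal.

\subsection{Entropy}
Topological entropy is defined by Bowen's formula, applied to orbits avoiding the indeterminacy
points. We take from the literature the upper bounds
$$h_\mu(f)\leq h_{top}(f)\leq\log\lambda.$$
The first is the half of the variational principle that holds for any invariant probability measure on $X_0$
(see \cite{gu}). The second is the inequality of Gromov and Dinh--Sibony \cite{gr,ds}, which bounds the
entropy of a dominant rational map by the logarithm of its largest dynamical degree.
The lower bound and the Bernoulli property both use the next lemma.

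\begin{lem}\label{lem_cut}
Let $F\subset X$ be compact and non empty, and $V=\set{\dist(\cdot,F)<r}$. For Lebesgue almost every $r>0$ the following
holds. For every $j$, almost every plaque $D^\pm$ of $S_j^\pm$, and all $n$ large enough
(depending on the plaque), $f^{\pm n}(D^\pm)$ is contained in $V$ or disjoint from $V$.
\end{lem}

\begin{pf}
The values of $\dist(\cdot,F)$ on $f^{\pm n}(D^\pm)$ form an interval, and by (B2) the lengths of these intervals
are summable in $n$. So almost every $r$ belongs to only finitely many of them. We conclude
by Fubini's theorem.
\end{pf}

Fix $\e>0$ and a finite union $G=P_1\cup\dots\cup P_J$ with $\mu(G)>1-\e$. Choose pairwise disjoint
neighborhoods $V_j\subset U_j$ of the $P_j$, $j\leq J$, as in the lemma. Define
$$Z:X\longrightarrow A_1^-\sqcup\dots\sqcup A_J^-\sqcup\set{*}$$
by $Z(x)=b$ if $x\in V_j\cap D_b^-$ with $b\in A_j^-$, and $Z(x)=*$ if there is no such $b$.

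For almost every unstable plaque $D$ of these boxes and all large $k$, the set $f^{-k}(D)$ lies in one $V_j$ or
avoids them all. In both cases $Z\circ f^{-k}$ is constant on $D\cap X_0$, by Corollary
\ref{cor_compatible}. So there are an integer $N$ and a Borel set $G'\subset G$ with $\mu(G')>1-\e$, which is a union
of fibers $A_i^+\times\set b$ on which $Z\circ f^{-k}$ is constant for every $k\geq N$. Let $\eta$ be the
partition of $X$ into these fibers and the points of $X\setminus G'$. The conditional measure of
$\mu$ on $A_i^+\times\set b$ is $\nu_i^+/\m(\nu_i^+)$.

Let $Y$ be a Borel function of $Z$ with finitely many values, and $Y_k=Y\circ f^k$. The partition $\eta$
determines the $Y_k$ with $k\leq-N$, so for $n\geq1$
$$H(Y_n\mid\eta)\leq H\big(Y_{-N+1},\dots,Y_n\mid Y_k,\ k\leq-N\big)
=(n+N)\,h_\mu(f,Y)\leq(n+N)\,h_\mu(f).$$
Denote by $p_n(x)$ the conditional measure, in the atom $\eta(x)$, of the set of $y$ such that
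$Z(f^n(y))=Z(f^n(x))$. Letting $Y$ increase to $Z$, we obtain by monotone convergence
\begin{equation}\label{eq_entropy}
\int-\log p_n\,d\mu\leq(n+N)\,h_\mu(f).
\end{equation}

We now bound $p_n$ by counting intersections. Fix $i,j\leq J$. For $b'\in A_j^-$, let $w(b')$ be the
$\nu_i^+$-measure of the set of $a$ such that $D_a^+$ meets $f^{-n}(D_{b'}^-)$ transversally at some point
outside $E_n$. On $X\setminus E_n$ we have $(f^n)^*S_j^-\leq\lambda^{-n}T^-$, so the definition of $\mu$ gives
$$\int w\,d\nu_j^-\leq\m\big(S_i^+\geom(f^n)^*S_j^-\big)\leq\lambda^{-n}.$$
Let $x=(a,b)\in G'\cap P_i$ be such that $f^n(x)=(a',b')\in P_j$. Suppose that $y=(\tilde a,b)\in X_0$ satisfies
$Z(f^n(y))=b'$. Then $f^{-n}(D_{b'}^-)$ coincides with $D_b^-$ near $y$, by Corollary
\ref{cor_compatible}, so it is transverse to $D_{\tilde a}^+$ at $y$. Hence
$p_n(x)\leq w(b')/\m(\nu_i^+)$. Since $\mu$ is invariant,
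$$\int_{G'\cap P_i\cap f^{-n}(P_j)}p_n\,d\mu\leq\frac1{\m(\nu_i^+)}\int_{P_j}w(b')\,d\mu(a',b')
\leq\frac{\m(\nu_j^+)}{\m(\nu_i^+)}\,\lambda^{-n}.$$
Summing over $i$ and $j$, we see that the integral of $\lambda^np_n$ over $G'\cap f^{-n}(G)$ is bounded by a constant $C$
independent of $n$. This set has measure at least $1-2\e$. On it we use
$-\log p_n\geq n\log\lambda-\lambda^np_n$, and elsewhere $-\log p_n\geq0$. Then (\ref{eq_entropy}) gives
$$(n+N)\,h_\mu(f)\geq(1-2\e)\,n\log\lambda-C.$$
Letting $n\to\infty$ and then $\e\to0$, we get $h_\mu(f)\geq\log\lambda$, and item iii is proved.

\subsection{The Bernoulli property}
For a finite partition $\mathcal P$, let $Y_n^\pm(x)=\big(\mathcal P(f^{\pm k}(x))\big)_{k\geq n}$
be the remote future and past itineraries of $x$. We need three classical theorems on invertible measure preserving maps.
\begin{itemize}
\item[-] The tail $\sigma$-algebras $\bigcap_n\sigma(Y_n^+)$ and $\bigcap_n\sigma(Y_n^-)$ agree modulo
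null sets (Pinsker, see \cite{ro}).
\item[-] If $\mathcal P$ is {\em weak Bernoulli}, it generates a Bernoulli factor \cite{fo}. This means that the total variation
distance between the law of $(Y_n^-,Y_n^+)$ and the product of the laws of $Y_n^-$ and $Y_n^+$ tends to $0$.
\item[-] A system generated by an increasing sequence of Bernoulli factors is Bernoulli \cite{or}.
\end{itemize}
Countably many balls satisfying Lemma \ref{lem_cut} generate the Borel sets. So it is enough to
prove that the partition $\mathcal P$ generated by finitely many of them is weak Bernoulli.
In each $P_j$ the lemma says that, for almost every $a$, the itinerary $Y_n^+(a,b)$ does not depend on $b$ once $n\geq n(a)$.
Likewise, for almost every $b$, $Y_n^-(a,b)$ does not depend on $a$ once $n\geq n(b)$.

On $P_j$, the indicator function of a tail set is thus almost everywhere a function of $a$, and also a function of $b$.
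As $\mu|_{P_j}$ is a product measure, it is constant. Hence the tail $\sigma$-algebra is atomic. Its atoms are
permuted by $f$, which is mixing, so it is trivial. By the martingale theorem,
$\mu(P_j\mid Y_n^\pm)\to\mu(P_j)$ in $L^1$. In other words, the laws of $Y_n^\pm$ under $\mu$ and under
$\bar\mu_j=\mu_{P_j}/\mu(P_j)$ are asymptotic in total variation.

Under $\bar\mu_j$, outside a set of measure tending to $0$, the pair $(Y_n^-,Y_n^+)$ coincides with a pair formed by a function of $b$ and
a function of $a$, and these are independent. So its law under $\bar\mu_j$ is asymptotic to the product of its
marginals, hence to the product of the laws of $Y_n^-$ and $Y_n^+$ under $\mu$. This last product does not depend on $j$.
Since $\mu=\sum_j\mu(P_j)\bar\mu_j$, the partition $\mathcal P$ is weak Bernoulli. Together with Proposition
\ref{prop_product}, this gives item iv and finishes the proof of Theorem \ref{theo_main}.
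\hfill$\square$

\end{document}
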